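\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\ld}{\underline{d}}
\renewcommand{\S}{\mathcal{S}}

\begin{document}
\title{The Sharp Density In Hildebrand's Theorem On Stable Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hildebrand proved that a stable set of lower density greater than $1-\frac{1}{k-1}$ contains $k$ consecutive integers, and McNamara showed that this is best possible when $k$ is prime. We determine the optimal density for every sufficiently large $k$: it is $1-1/\max_{m\le k}\varphi(m)$. The same formula holds when $k\le 9$ and when $k$ or $k-1$ is prime. We also show that Hildebrand's bound is not optimal for any composite $k$.
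\end{abstract}
\maketitle

\section{Introduction}

A question of Erd\H{o}s on consecutive smooth numbers led Balog to isolate the following property. A set $\S\subset\N$ is \emph{stable} if for every prime $p$
\[
d(\{n\in\N \colon 1_\S(n)\ne 1_\S(pn)\})=0 .
\]
The model example is the set of $n$ with no prime factor above $n^\e$. Write
\[
\S_k=\S\cap(\S+1)\cap\dots\cap(\S+k-1),
\]
and for $k\ge2$ let $\delta_k$ be the supremum of $\ld(\S)$ over all stable $\S$ with $\ld(\S_k)=0$. Thus $\delta_k$ is the density beyond which a stable set must contain many runs of length $k$. Hildebrand (\cite{H85}) proved Balog's conjecture that $\delta_2=0$, and later extended this as follows.

\begin{thm}[\cite{H89}]\label{hild}
For all $k\ge 2$ we have $\delta_k\le 1-\frac1{k-1}$.
\end{thm}

He conjectured that $\delta_k=0$ for all $k$. For sets that are also uniformly distributed in short intervals, Tao and Ter\"av\"ainen (\cite{TT}) replaced $k-1$ in Theorem \ref{hild} by $k-\frac43+o(1)$, in a more general setting. The conjecture itself was disproved by McNamara.

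\begin{thm}[\cite{M}]\label{mcn}
For every prime $q$ there is a stable set $\S$ of density $1-\frac1{q-1}$ with $\S_q=\emptyset$.
\end{thm}

These theorems determine $\delta_k$ when $k$ is prime. In general they give
\[
1-\frac1{q-1}\le\delta_k\le1-\frac1{k-1},
\]
where $q$ is the largest prime up to $k$, and to our knowledge $\delta_k$ was not known for any composite $k$. Put
\[
\Phi(k)=\max_{m\le k}\varphi(m).
\]
Our main result is the following.

\begin{thm}\label{main}
For all sufficiently large $k$ we have $\delta_k=1-1/\Phi(k)$. More precisely:
\begin{enumerate}[(i)]
\item for every $k\ge2$ there is a stable set $\S$ of density $1-1/\Phi(k)$ with $\S_k=\emptyset$;
\item if $k$ is sufficiently large and $\S$ is stable with $\ld(\S)>1-1/\Phi(k)$, then $\ld(\S_k)>0$.
\end{enumerate}
\end{thm}

\begin{rem}
A composite $m$ has $\varphi(m)\le m-\sqrt m$, so $\Phi(k)=q-1$ whenever $q\ge k-\sqrt k+1$. Since almost all short intervals contain primes (\cite{Se}), McNamara's set for $q$ is therefore extremal for a set of $k$ of density one. On the other hand $\Phi(\ell^2)\ge\ell^2-\ell$ for a prime $\ell$. Replacing $\Phi(k)$ by $q-1$ in Theorem \ref{main} would thus put a prime in $(\ell^2-\ell,\ell^2)$ for all large primes $\ell$. This is a case of Oppermann's conjecture which, as far as we know, is open.
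\end{rem}

We also prove a bound with no restriction on the size of $k$.

\begin{thm}\label{small}
If $k$ is composite then $\delta_k\le1-\frac1{k-2}$. Moreover $\delta_9=\frac56$.
\end{thm}

So Theorem \ref{hild} is sharp if and only if $k$ is prime. It also follows that $\delta_k=1-1/\Phi(k)$ when $k\le9$ and when $k$ or $k-1$ is prime. For instance $\delta_4=\frac12$, where Theorem \ref{hild} gives $\frac23$. We expect the following.

\begin{conj}\label{conj}
The formula $\delta_k=1-1/\Phi(k)$ holds for every $k\ge2$.
\end{conj}

We do not prove this in full. Finitely many $k$ remain, the first being $k=10$.

Several of our ideas come from earlier work. Part (i) of Theorem \ref{main} uses McNamara's idea of cancelling a character against a slowly varying function, which he traces to \cite{MRT}. We build that function differently, with the min-wise hashing trick of Broder (\cite{B}). Part (ii) uses Tao's entropy decrement argument (\cite{T}), in the conditional form of \cite{TT2}, and an ergodic framework like those of \cite{FH} and \cite{TT}. Its core is a rigidity statement: a set of density close to $1/k$ which meets the relevant $k$-term progressions contains a residue class. The closest result we know is Shakan's theorem (\cite{Sh}) that a subset of $\Z/p\Z$ with more than one element which meets every $k$-term progression has density at least $\frac2{k+1}$. His proof is by the polynomial method and needs a prime modulus. Ours is analytic.

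\section*{Notation}
Density and lower density are written $d$ and $\ld$, and ``almost all $n$'' means all $n$ outside a set of density $0$. The letters $p$ and $\ell$ denote primes, and $\varphi,\mu,\tau$ are the Euler, M\"obius and divisor functions. We write $x\lesssim y$ for $x\le Cy$ with $C$ absolute, and $t^\pm=\max(\pm t,0)$. The average over a finite set $F$ is $\E_{n\in F}$. A nonzero integer is $z$-\emph{smooth} if it has no prime factor above $z$, and \emph{smooth} means $k$-smooth.

The ring $\Zh=\prod_\ell\Z_\ell$ carries its Haar probability measure, written $|\cdot|$. For $f\colon\Zh\to[0,1]$ we put $\beta(f)=\int f$ and $f_n(x)=f(nx)$, and $E_qf(x)$ is the average of $f$ on $x+q\Zh$.

\section{Proof of the Main Theorem}

Both halves of the proof concern the complement $B$ of $\S$, which has to meet the intervals of length $k$. The cheapest way to do so is to contain, locally, one reduced residue class to a modulus $m\le k$. Stability then forces further elements among the integers not coprime to $m$, and raises the density from $1/m$ to $1/\varphi(m)$. This is the construction.

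For the converse we record the local densities of $B$ in residue classes by a random function $f$ on $\Zh$. If $\beta(f)$ is barely larger than $1/k$, then most gaps of $B$ are close to $k$. From this we find a residue class on which $f$ is fairly large, then show that $f$ is nearly $1$ on it, and then that $f$ is exactly $1$ on it. An average over dilations finishes the proof.

We begin with four lemmas. The first supplies the slowly varying function.

\begin{lem}\label{slow}
Let $G$ be a finite abelian group and let $\chi\colon\N\to G$ be completely multiplicative. There is $\psi\colon\N\to G$ such that, for each $p$, almost all $n$ satisfy
\[
\psi(n+1)=\psi(n)\quad\text{and}\quad\psi(pn)=\chi(p)\psi(n).
\]
\end{lem}
\begin{proof}
Fix $\theta\in(0,1)$ such that the numbers $s^\theta$, $s\in\N$, are linearly independent over $\mathbb Q$. A given relation holds for only finitely many $\theta\in(0,1)$, so this is possible. The sequence $cn^\theta$ is equidistributed modulo $1$ for every $c\neq0$. By Weyl's criterion, for each finite $F\subset\N$ the vector of fractional parts $(\{(sn)^\theta\})_{s\in F}$ is equidistributed in $[0,1)^F$.

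Let $s_F(n)$ be the least $s\in F$ that minimizes $\{(sn)^\theta\}$. By definition $p\,s_F(pn)=s_{pF}(n)$. By equidistribution, $s_F(n)=s_{F'}(n)$ on a set of density $|F\cap F'|/|F\cup F'|$. Since $(n+1)^\theta-n^\theta\to0$, we also have $s_F(n+1)=s_F(n)$ for almost all $n$.

List the primes as $p_1,p_2,\dots$ and let $F_t=\{\prod p_i^{a_i}\colon\sum ia_i\le t\}$. Then $|F_t|$ counts the partitions of the integers up to $t$, so $|F_{t+1}|/|F_t|\to1$ by the Hardy--Ramanujan formula. If $p=p_i$ and $t'\in\{t,t+1\}$, both $F_t$ and $pF_{t'}$ contain $pF_{t-i}$ and lie in $F_{t+i+1}$. Let $B_{t,p}$ be the set of $n$ for which $s_{F_t}(n)$ differs from one of
\[
s_{F_t}(n+1),\qquad p\,s_{F_t}(pn),\qquad p\,s_{F_{t+1}}(pn).
\]
It follows that the upper density $\e_{t,p}$ of $B_{t,p}$ tends to $0$ as $t\to\infty$.

Choose $N_1=1$ and $N_{t}\ge tN_{t-1}$ so that $|B_{t,p}\cap[1,N]|\le(\e_{t,p}+1/t)N$ for all $N\ge N_t$ and $p\le t$. Put $s(n)=s_{F_t}(n)$ for $N_t\le n<N_{t+1}$. If $p<t$ and $N_t\le N<N_{t+1}$, the number of $n\le N$ with $s(n+1)\neq s(n)$ or $p\,s(pn)\ne s(n)$ is at most
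\[
N_{t-1}+2+|(B_{t-1,p}\cup B_{t,p})\cap[1,N]|=o(N).
\]
So $\psi(n)=\chi(s(n))^{-1}$ has the required properties.
\end{proof}

For $j\ne0$ let $P_jf(x)$ be the average of $f(x+ju)$ over the units $u$ of $\Zh$. The operator $P_j=P_{-j}$ is self-adjoint on $L^2(\Zh)$. By the evaluation of Ramanujan sums, it multiplies a character of order $q$ by
\begin{equation}\label{mult}
\mu(n)/\varphi(n),\qquad n=q/(q,j).
\end{equation}

Let $M\in\N$ be smooth. Call $v\colon\Z\to\{0,1\}$ \emph{$M$-admissible} if $v(0)=0$ and $v$ is not identically zero on $sJ$, for every $s\mid M$ and every interval $J\ni0$ of $k$ integers. A \emph{cover of level $M$} is a function $w\ge0$, supported on finitely many smooth integers, such that $\sum_jw(j)v(j)\ge1$ for every $M$-admissible $v$. For example, the indicator of $J\setminus\{0\}$ is a cover of level $1$.

\begin{lem}\label{corr}
Let $k\ge2$ and let $\S$ be stable with $\ld(\S_k)=0$. There is a random element $f$ of $L^2(\Zh)$, with $0\le f\le1$, that has the following properties.
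\begin{enumerate}[(a)]
\item $\E\beta(f)\le1-\ld(\S)$, and $f_n$ has the same law as $f$ for every $n\in\N$.
\item If $w$ is a cover of level $M$, then almost surely $\sum_jw(j)P_jf\ge1$ almost everywhere on $M\Zh\cap\{f<1\}$.
\item For each integer $1\le h\le k$, almost surely
\[
\int f\cdot\Big(1-\sum_{k-h<g\le k}P_gf\Big)^+\le\frac{k\beta(f)-1}{h}.
\]
In particular $\beta(f)\ge1/k$ almost surely.
\end{enumerate}
\end{lem}

This is proved in Section \ref{corrsec}. We next compare $P_j$ with an operator that ignores large primes. For an integer $z\ge k$, let $V_z\subset\Zh$ be the set of elements divisible by no prime up to $z$. For $z$-smooth $j$, let $R^z_jf(x)$ be the average of $f(x+jv)$ over $v\in V_z$. Write
\[
V=V_k,\qquad R_j=R^k_j,\qquad Q=\prod_{\ell\le k}\ell,\qquad\kappa=\frac{Q}{\varphi(Q)}=\frac1{|V|}\lesssim\log k.
\]
The sets $jV$, for smooth $j>0$, partition $\Zh$ up to a null set. For such $j$ the function $R_jf=R_{-j}f$ has period $jQ$, and
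\begin{equation}\label{R}
R_jf(x)=j\kappa\int_{x+jV}f\le\kappa E_jf(x).
\end{equation}

\begin{lem}\label{compare}
Let $0\le f\le1$ and let $j$ and $N>0$ be $z$-smooth. Then
\[
\|P_jf-R^z_jf\|_2\le\|f\|_2/z\quad\text{and}\quad\|(P_jf-R^z_jf)_N\|_2\le1/z .
\]
\end{lem}
\begin{proof}
Write $\Zh=Y\times Y'$ with $Y=\prod_{\ell\le z}\Z_\ell$. Let $\tilde f(y,y')$ be the average of $f(y+ju,y')$ over the units $u$ of $Y$. As $j$ is a unit in $Y'$, we get $P_jf$ by averaging $\tilde f$ over translations by units of $Y'$, and $R_j^zf$ by averaging it over all translations in $Y'$. The difference of these operations kills constants. It multiplies a character of $Y'$ of order $q>1$ by $\mu(q)/\varphi(q)$, and $\varphi(q)\ge z$. So for almost every $y$
\[
\|(P_jf-R_j^zf)(y,\cdot)\|_{L^2(Y')}\le\|\tilde f(y,\cdot)\|_{L^2(Y')}/z\le1/z.
\]
Square this and average over $y\in Y$ for the first bound. For the second, average over $y\in NY$ and note that $N$ is a unit in $Y'$.
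\end{proof}

Invariance under dilation now lets us replace $P_j$ by $R_j$ with no error at all. This is what will make our bounds exact.

\begin{lem}\label{free}
Let $f$ be as in Lemma \ref{corr} and let $w$ be a cover of level $M$. Then almost surely $\sum_jw(j)R_jf\ge1$ almost everywhere on $M\Zh\cap\{f<1\}$.
\end{lem}
\begin{proof}
Let $M'$ be a smooth multiple of $M$ which is a multiple of $jQ$ whenever $w(j)>0$. Fix a residue class $Z\subset M\Zh$ modulo $M'$. Let $\rho(f)$ be the constant value of $\sum_j w(j)R_jf$ on $Z$, and let $\eta(f)=|Z\cap\{f<1\}|$. We must show that $\PP(\eta(f)>0,\ \rho(f)<1)=0$.

Let $z>k$ and $N=\prod_{k<\ell\le z}\ell^t$. For $n\mid N$ put $\lambda_n=|nV_z|/|V|$, so that $\sum_{n\mid N}\lambda_n=\prod_{k<\ell\le z}(1-\ell^{-t-1})\le1$. Take $t$ to be a multiple of $\varphi(M')$ so large that this sum is at least $1-1/z$. Then $N\equiv1\pmod{M'}$, so $NZ\subset Z$, and $\eta(f)=0$ implies $\eta(f_N)=0$. These two events have the same probability, so they agree almost surely. Hence
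\begin{equation}\label{eta}
\PP(\eta(f)>0,\ \eta(f_N)<1/z)=\PP(0<\eta(f)<1/z).
\end{equation}

For each $n\mid N$, apply Lemma \ref{corr}(b) to $f_n$ at the point $(N/n)x$. Almost surely, for almost every $x\in Z$ with $f(Nx)<1$, this gives
\[
\sum_jw(j)P_{jn}f(Nx)\ge1.
\]
Multiply by $\lambda_n$ and sum over $n$. The sets $nV_z$ are disjoint subsets of $V$, so $\sum_n\lambda_nR^z_{jn}f\le R_jf$. Therefore, on a set of $x$ of measure $\eta(f_N)$,
\[
1-\frac1z\le\rho(f)+\mathcal E(x),\qquad\mathcal E(x)=\sum_{j,n}w(j)\lambda_n\,|P_{jn}f-R^z_{jn}f|(Nx).
\]
By Lemma \ref{compare}, $\|\mathcal E\|_2\le W/z$, where $W=\sum_j w(j)$. So $\eta(f_N)\ge1/z$ implies $\rho(f)\ge1-1/z-W/\sqrt z$. By \eqref{eta},
\[
\PP\big(\eta(f)>0,\ \rho(f)<1-1/z-W/\sqrt z\big)\le\PP(0<\eta(f)<1/z).
\]
Now let $z\to\infty$.
\end{proof}

We turn to Theorem \ref{main}. Part (i) follows from the next claim, applied to an $m\le k$ with $\varphi(m)=\Phi(k)$.

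\begin{claim}\label{construct}
For each $m\ge2$ there is a stable set $\S$ of density $1-1/\varphi(m)$ with $\S_m=\emptyset$.
\end{claim}
\begin{proof}
Let $\chi\colon\N\to(\Z/m\Z)^\times$ be completely multiplicative, with $\chi(p)=p$ for $p\nmid m$ and $\chi(p)=1$ for $p\mid m$. Take $\psi$ from Lemma \ref{slow} and let $B=\{n\colon\chi(n)=\psi(n)\}$. This set is stable.

Let $C$ be the set of positive integers coprime to $m$. On almost every interval of $m$ integers $\psi$ is constant, and such an interval contains exactly one element of $B\cap C$. So $d(B\cap C)=1/m$. By stability $d(B\cap sC)=1/(sm)$ for every $s$ composed of primes dividing $m$. The sets $sC$ partition $\N$ and their densities sum to $1$. Hence $d(B)=\sum_s1/(sm)=1/\varphi(m)$.

The set $\S'=\N\setminus B$ is stable and $d(\S'_m)=0$. As in \cite{M}, we may take $\S=\S'\setminus\S'_m$.
\end{proof}

For part (ii), let $k$ be large, let $\S$ be stable with $\ld(\S_k)=0$, and take $f$ from Lemma \ref{corr}. We have to show that $\E\beta(f)\ge1/\Phi(k)$. In the next three claims we fix a realization of $f$, outside a null event, for which $\beta=\beta(f)$ satisfies
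\begin{equation}\label{low}
1\le k\beta\le1+k^{-2/5}.
\end{equation}
Put $h=\lceil k^{4/5}\rceil$ and $I=\{k-h+1,\dots,k\}$. Lemma \ref{corr}(c) gives
\begin{equation}\label{gap}
\int f\cdot\Big(1-\sum_{g\in I}P_gf\Big)^+\le k^{-6/5}.
\end{equation}
Among all residue classes with modulus in $I$, let $Z=c+m\Zh$ be one on which the average of $f$ is largest. Call this average $a$.

\begin{claim}\label{heavy}
$a\ge k^{-1/10}$.
\end{claim}
\begin{proof}
Let $F=\sum_{g\in I}E_gf$. By \eqref{R}, Lemma \ref{compare}, \eqref{gap} and $\|f\|_2^2\le\beta$,
\begin{equation}\label{fF}
\kappa\int fF\ge\sum_{g\in I}\langle f,R_gf\rangle\ge\beta-k^{-6/5}-\frac{h\beta}k\ge\frac\beta2 .
\end{equation}
For any $L\in\N$ and $g\in I$ we have $E_LE_gf=E_{(g,L)}f\le\min(a,(g,L)\beta)$. For each $s\mid L$ at most $h/s+1$ elements $g\in I$ have $(g,L)=s$. Hence
\[
E_LF\le\tau(L)(h\beta+a).
\]
Let $\tau^*=\max_{L\le k^{19}}\tau(L)$, which is $k^{o(1)}$ by the divisor bound. For $0\le r\le19$ expand $F^r$ into products $E_{g_1}f\cdots E_{g_r}f$. Such a product has period $L=g_1\cdots g_r$, so in its integral against $F$ we may replace $F$ by $E_LF$. This gives $\int F^{r+1}\le\tau^*(h\beta+a)\int F^r$, and so $\|F\|_{20}\le\tau^*(h\beta+a)$. By H\"older's inequality
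\[
\int fF\le\beta^{19/20}\tau^*(h\beta+a).
\]
With \eqref{fF} this yields $h\beta+a\ge k^{-1/20-o(1)}$. Since $h\beta\lesssim k^{-1/5}$, the claim follows.
\end{proof}

\begin{claim}\label{nearly}
$1-a\lesssim k^{-1/10}\log k$.
\end{claim}
\begin{proof}
Restricting the integral in \eqref{gap} to $Z$ gives
\begin{equation}\label{flux}
\frac am-k^{-6/5}\le\sum_{g\in I}\langle f1_Z,P_gf\rangle .
\end{equation}
A term with $g\ne m$ is at most $\langle P_g1_Z,f\rangle$. Fix $x$ and let $s=(x-c,m)$. Then $P_g1_Z(x)$ equals $1/\varphi(m/s)$ if $(g,m)=s$, and vanishes otherwise. There are at most $2h/s$ multiples of $s$ in $I\setminus\{m\}$, and $\varphi(m/s)\ge m/(s\kappa)$. So the terms with $g\ne m$ contribute at most
\[
2h\kappa\beta/m\lesssim k^{-6/5}\log k.
\]

The term $g=m$ equals $\langle f1_Z,P_m(f1_Z)\rangle$. Write $f1_Z=a1_Z+f^\perp$. Then $E_mf^\perp=0$ and $\|f^\perp\|_2^2\le(a-a^2)/m$. The operator $P_m$ fixes $1_Z$. On characters whose order does not divide $m$, its multiplier \eqref{mult} is at most $\frac12$, being $-1$ for $n=2$ and at most $\frac12$ in modulus for $n\ge3$. So this term is at most
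\[
\frac{a^2}m+\frac{a-a^2}{2m}.
\]
Now \eqref{flux} gives $a(1-a)\lesssim k^{-1/5}\log k$, and we apply Claim \ref{heavy}.
\end{proof}

\begin{claim}\label{full}
$f=1$ almost everywhere on $Z$.
\end{claim}
\begin{proof}
By \eqref{low} and Claim \ref{nearly},
\[
\int_{\Zh\setminus Z}f=\beta-\frac am\le\frac{k^{-2/5}+1-a}k\lesssim k^{-11/10}\log k.
\]
Let $w$ be the indicator of the nonzero integers in $(-k/2,k/2]$, a cover of level $1$. Let $x\in Z$. The sets $x+jV$ with $1\le j\le k/2$ are pairwise disjoint. They also miss $Z$, because $j<m$ and the elements of $V$ are units modulo $m$. So by \eqref{R}
\[
\sum_jw(j)R_jf(x)\le k\kappa\int_{\Zh\setminus Z}f\lesssim k^{-1/10}\log^2k .
\]
For large $k$ this is less than $1$. By Lemma \ref{free}, $Z\cap\{f<1\}$ is null.
\end{proof}

It remains to pass from $1/m$ to $1/\varphi(m)$. We now let $f$ be random again.

\begin{claim}\label{average}
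$\E\beta(f)\ge1/\Phi(k)$.
\end{claim}
\begin{proof}
Write $\Phi=\Phi(k)$, $\sigma=k/\Phi-1$ and $\Delta(f)=\beta(f)-1/\Phi$. Huxley (\cite{Hu}) proved that, for any $\theta>\frac7{12}$, the interval $[x-x^\theta,x]$ contains a prime for all large $x$. Taking $\theta=0.59$ gives $\sigma\le k^{-2/5}$. We show that almost surely
\begin{equation}\label{discharge}
\Delta^-(f)\le\sum_{k^{2/5}<\ell\le k}\frac{\Delta^-(f_\ell)}\ell+\sum_{\Phi<n\le k}\frac{\Delta^+(f_n)}n+3\sigma\sum_{\ell\le k}\frac{\Delta^+(f_\ell)}\ell .
\end{equation}
We may assume that $\Delta(f)<0$ and that $\beta(f_n)\ge1/k$ for all $n$. Then \eqref{low} holds. By Claim \ref{full}, $f=1$ on a class $c+m\Zh$ with $m\le k$. As $1/m\le\beta(f)<1/\Phi$, we have $m>\Phi$.

Suppose first that some prime $\ell$ divides $(c,m)$. Then $f_\ell=1$ on a class modulo $m/\ell$, so $\Delta(f_\ell)\ge(\ell-1-\sigma)/k\ge\ell/(3k)$. Also $\Delta^-(f)\le\sigma/k$. So the last term of \eqref{discharge} is at least $\Delta^-(f)$.

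Suppose now that $(c,m)=1$. For $\ell\mid m$ the class is disjoint from $\ell\Zh$, so
\[
\frac{1+\sigma}k>\beta(f)\ge\frac1m+\frac{\beta(f_\ell)}\ell\ge\frac{1+1/\ell}k .
\]
Thus every prime factor of $m$ exceeds $k^{2/5}$, and $m$ is a prime or a product of two primes. Integrating $f$ over the elements coprime to $m$ gives
\[
\sum_{n\mid m}\frac{\mu(n)\beta(f_n)}n\ge\frac1m\ge\frac{\varphi(m)}{m\Phi},\qquad\text{and so}\qquad\sum_{n\mid m}\frac{\mu(n)\Delta(f_n)}n\ge0.
\]
Hence $\Delta^-(f)\le\sum_{\ell\mid m}\Delta^-(f_\ell)/\ell+\Delta^+(f_m)/m$. This proves \eqref{discharge}.

Take expectations in \eqref{discharge}, recalling that each $f_n$ has the law of $f$. By Mertens' theorem,
\[
\E\Delta^-(f)\le\big(\log\tfrac52+o(1)\big)\,\E\Delta^-(f)+O(\sigma\log\log k)\,\E\Delta^+(f).
\]
Since $\log\frac52<1$, we get $\E\Delta^-(f)\le\E\Delta^+(f)$ for large $k$. That is, $\E\Delta(f)\ge0$.
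\end{proof}

Claim \ref{average} and Lemma \ref{corr}(a) give $\ld(\S)\le1-1/\Phi(k)$. This proves Theorem \ref{main}, apart from Lemma \ref{corr}.

\section{Proof of Lemma \ref{corr}}\label{corrsec}

Let $b$ be the indicator of $\N\setminus\S$. Since $\ld(\S_k)=0$, we can choose $X_i\to\infty$ and $\e_i\to0$ with $\e_iX_i\to\infty$ and $|\S_k\cap[1,X_i]|\le\e_iX_i$. Pick an integer $\mathbf n\in(\e_iX_i,X_i]$ with probability proportional to $1/\mathbf n$. Then $\mathbf n\in\S_k$ with probability $O(1/\log(1/\e_i))=o(1)$. By partial summation, $\mathbf n$ lies in any given set of density $0$ with probability $o(1)$, and lies in $\S$ with probability at least $\ld(\S)-o(1)$.

Let $\PP$ be a weak limit point of the laws of $((b(\mathbf n+j))_{j\in\Z},\mathbf n)$ on the compact space $\{0,1\}^\Z\times\Zh$, whose points we write as $(y,x)$. Define
\[
T(y,x)=(y(\cdot+1),x+1),\qquad D_s(y,x)=(y(s\,\cdot),x/s)\quad\text{for }s\mid x.
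\]
The law of $\mathbf n+1$, and the law of $\mathbf n/s$ given $s\mid\mathbf n$, are within $o(1)$ of the law of $\mathbf n$ in total variation. By stability, $b(sn+sj)=b(n+j)$ for almost all $n$. Therefore $T$ preserves $\PP$, and $D_s$ sends $\PP$ conditioned on $s\mid x$ to $\PP$. In particular $x$ is uniform on $\Zh$. Also $\E y(0)\le1-\ld(\S)$.

Let $A_s$ be the event that $y(0)=y(s)=\dots=y((k-1)s)=0$. We have $\PP(A_1)=0$, and applying $D_s$ gives
\begin{equation}\label{div}
\PP(A_s\cap\{s\mid x\})=0.
\end{equation}
The first step removes the divisibility condition when $s$ is a typical prime. Let $\mathcal P_i$ be the set of primes in $(2^i,2^{i+1}]$.

\begin{claim}\label{entropy}
$\liminf_{i\to\infty}\E_{p\in\mathcal P_i}\PP(A_p)=0$.
\end{claim}
\begin{proof}
Let $\HH$ denote Shannon entropy, and put
\[
Y_i=(y(j))_{0\le j<k2^{i+1}},\qquad W_i=(x\bmod p)_{p\le2^i},\qquad H_i=2^{-i-1}\HH(Y_i\mid W_i).
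\]
Then $0\le H_i\le k\log2$. For $p\in\mathcal P_i$, the variable $Y_i$ determines the set $G$ of $0\le j<p$ with $T^j(y,x)\in A_p$. By \eqref{div}, almost surely $p\nmid x+j$ for all $j\in G$. So
\[
\HH(x\bmod p\mid Y_i)\le\E\log(p-|G|)\le\log p-\E|G|/p=\log p-\PP(A_p).
\]
The residues of $x$ modulo distinct primes are independent and uniform. Hence
\begin{align*}
\sum_{p\in\mathcal P_i}\PP(A_p)&\le\HH(W_{i+1}\mid W_i)-\HH(W_{i+1}\mid Y_i,W_i)\\
&=\HH(Y_i\mid W_i)-\HH(Y_i\mid W_{i+1}).
\end{align*}
The partition defined by $W_{i+1}$ is $T$-invariant, so subadditivity gives $\HH(Y_{i+1}\mid W_{i+1})\le2\HH(Y_i\mid W_{i+1})$. The sum above is therefore at most $2^{i+1}(H_i-H_{i+1})$. Since $|\mathcal P_i|\gtrsim2^i/i$, telescoping shows that $\sum_i i^{-1}\E_{p\in\mathcal P_i}\PP(A_p)$ converges. The claim follows.
\end{proof}

From now on $\E_p$ denotes the average over $\mathcal P_i$, and $i\to\infty$ along a sequence on which $\E_p\PP(A_p)\to0$.

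By the ergodic theorem the limits
\[
\lim_{H\to\infty}\frac1H\sum_{\substack{0\le j<H\\x+j\equiv c\ (\mathrm{mod}\ q)}}y(j)
\]
exist almost surely, for all $c$ and $q$. They are additive in the class $c+q\Zh$ and at most $1/q$. So they are the integrals over these classes of a unique $f\in L^2(\Zh)$ with $0\le f\le1$. This is our random function.

It is $T$-invariant, and hence independent of $x$. On the event $s\mid x$, the function attached to $D_s(y,x)$ is $f_s$. So $f_s$ has the same law as $f$. Also $\E\beta(f)=\E y(0)$. This proves (a).

\begin{claim}\label{primes}
The variable $r=y(0)-f(x)$ is orthogonal to every square-integrable function of $(f,x)$. For each $j\neq0$ we have $\E_p\,y(jp)\to P_jf(x)$ in $L^2(\PP)$.
\end{claim}
\begin{proof}
By the definition of $f$, the variable $E_qf(x)$ is the projection of $y(0)$ to the $T^q$-invariant functions. By martingale convergence $E_{n!}f(x)\to f(x)$ in $L^2(\PP)$. So $r$ is orthogonal to all $T^q$-invariant functions, for every $q$. These include the functions of $(f,x\bmod q)$, which gives the first assertion.

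It also follows that the spectral measure of $r$ gives no mass to the rationals. By Vinogradov's theorem, $\E_p\,e^{2\pi\sqrt{-1}\,p\theta}\to0$ for every irrational $\theta$. So $\E_p\,r\circ T^{jp}\to0$ by the spectral theorem. Finally $y(jp)=f(x+jp)+r\circ T^{jp}$. The prime number theorem in progressions, applied to each character of $\Zh$, shows that $\E_pf(\cdot+jp)\to P_jf$ in $L^2(\Zh)$. We conclude by dominated convergence.
\end{proof}

\begin{proof}[Proof of (b)]
Let $s\mid M$ and let $J$ be an interval of $k$ integers. Applying $D_s$ and a power of $T$, we see that the event that $s\mid x$ and $y$ vanishes on $spJ$ has probability $\PP(A_p)/s$. So, outside an event of probability $O_{k,M}(\PP(A_p))$, the function $j\mapsto y(jp)$ is $M$-admissible whenever $M\mid x$ and $y(0)=0$.

Let $\xi$ be the indicator of the event that $M\mid x$ and $\sum_jw(j)P_jf(x)<1$. Since $w$ is a cover,
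\[
\E\Big[\xi\,(1-y(0))\Big(1-\sum_jw(j)y(jp)\Big)\Big]\le O_{k,M}(\PP(A_p)).
\]
Average over $p$ and pass to the limit. Both parts of Claim \ref{primes} then give
\[
\E\Big[\xi\,(1-f(x))\Big(1-\sum_jw(j)P_jf(x)\Big)\Big]\le0.
\]
The integrand is nonnegative, so it vanishes almost surely. This is (b).
\end{proof}

\begin{proof}[Proof of (c)]
Let $I=\{k-h+1,\dots,k\}$ and $U_p=y(0)\prod_{g\in I}(1-y(gp))$. Outside an event of probability $O_k(\PP(A_p))$, the function $j\mapsto y(jp)$ does not vanish identically on any interval of $k$ integers in $[0,2k]$. In that case
\begin{equation}\label{count}
\sum_{t=0}^{h-1}U_p\circ T^{tp}\le\sum_{j=0}^{k-1}y(jp)-1 .
\end{equation}
Indeed, the set $\{0\le j<k\colon y(jp)=1\}$ is nonempty. If $0\le t<h$ and $U_p\circ T^{tp}=1$, then $t$ belongs to this set, and so does some $j$ with $t<j\le t+k-h$. So the left side of \eqref{count} counts only elements of the set other than the largest.

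Let $\zeta$ be a measurable function of $f$ with values in $[0,1]$. It is $T$-invariant, so \eqref{count} gives
\[
h\,\E[\zeta U_p]\le\E[\zeta\,(k\beta(f)-1)]+O_k(\PP(A_p)).
\]
Let $\xi$ be the indicator of the event $\sum_{g\in I}P_gf(x)<1$. Then
\[
U_p\ge\xi\,y(0)\Big(1-\sum_{g\in I}y(gp)\Big).
\]
Averaging over $p$ and using Claim \ref{primes} as before, we obtain
\[
h\,\E\Big[\zeta\int f\cdot\Big(1-\sum_{g\in I}P_gf\Big)^+\Big]\le\E[\zeta\,(k\beta(f)-1)].
\]
Since $\zeta$ is arbitrary, (c) follows.
\end{proof}

\section{A Variant of the Main Theorem for Small $k$}

We now prove Theorem \ref{small}. The largeness of $k$ was not used in Lemmas \ref{corr} and \ref{free}, so it will be enough to find efficient covers. Let $L$ be large, let $F$ be the set of positive divisors of $Q^L$, and let $M=Q^{L+1}$. For $G\colon\N\to[0,1]$ and smooth $j>0$ we have
\begin{equation}\label{folner}
\E_{n\in F}G(jn)=\E_{n\in F}G(n)+O_j(1/L).
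\end{equation}

\begin{lem}\label{transfer}
Let $K_+,K_-\ge0$ and $K=K_++K_-\ge1$. Suppose that for all $L$, every $M$-admissible $v$ satisfies
\[
\E_{n\in F}\big(K_+v(n)+K_-v(-n)\big)\ge1-O_k(1/L).
\]
Then $\delta_k\le1-1/K$.
\end{lem}
\begin{proof}
Let $\S$ be stable with $\ld(\S_k)=0$ and take $f$ from Lemma \ref{corr}. Let $\gamma(f)$ be the average of $f$ on $V$. For $n\in F$ and $x\in M\Zh$ we have $R_{\pm n}f(x)=\gamma(f_n)$. After rescaling by $1+O_k(1/L)$, the hypothesis provides a cover of level $M$. So by Lemma \ref{free}, almost surely
\begin{equation}\label{gamma}
K\,\E_{n\in F}\gamma(f_n)\ge1-O_k(1/L),
\end{equation}
unless $f_M=1$ almost everywhere. The event $f=1$ is contained in the event $f_M=1$ and has the same probability. So in the exceptional case $f=1$ almost surely, and \eqref{gamma} holds trivially.

Taking expectations and letting $L\to\infty$ gives $\E\gamma(f)\ge1/K$. Finally $\beta(f)=\sum_n|nV|\,\gamma(f_n)$, the sum being over smooth $n>0$, and $\sum_n|nV|=1$. So $1-\ld(\S)\ge\E\beta(f)=\E\gamma(f)\ge1/K$.
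\end{proof}

\begin{claim}
If $k=st$ with $s,t\ge2$, then $\delta_k\le1-\frac1{k-2}$.
\end{claim}
\begin{proof}
Let $v$ be $M$-admissible and put $C(n)=v(-n)v((t-1)n)$. For $n\in F$,
\[
1\le\sum_{j=1}^{k-s-1}v(jn)+\sum_{j=1}^{s-1}\big(v(-jn)-C(jn)\big)+C(sn).
\]
To see this, note that all the summands are nonnegative integers. If the first sum vanishes then $C(jn)=0$ for $1\le j<s$, because $(t-1)j<k-s$. If the second sum vanishes too, then $v(jn)=0$ for $-s<j<k-s$. Admissibility then forces $v(-sn)=v((k-s)n)=1$, that is, $C(sn)=1$.

Average over $n\in F$ using \eqref{folner}. The average of $C$ appears with coefficient $2-s\le0$. So Lemma \ref{transfer} applies with $K_+=k-s-1$ and $K_-=s-1$.
\end{proof}

\begin{claim}
$\delta_9=\frac56$.
\end{claim}
\begin{proof}
Since $\Phi(9)=6$, Theorem \ref{main}(i) gives $\delta_9\ge\frac56$. For the other direction let $v$ be $M$-admissible and put
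\[
u(n)=\max(v(n),v(-n)),\qquad c(n)=v(n)v(-n),\qquad a(n)=u(n)u(2n).
\]
We show that for $n\in F$
\begin{multline}\label{nine}
1\le\big[u(n)+u(2n)+u(4n)-a(n)-a(2n)\big]\\+a(3n)+a(5n)+c(3n)+c(8n).
\end{multline}
The bracket is at least $1$ unless $u(n)=u(2n)=u(4n)=0$, when it is $0$. Assume the latter, and assume also that $a(3n)=c(3n)=0$.

The progression $n[-4,4]$ gives $u(3n)=1$, and hence $u(6n)=0$. One of $v(\pm3n)$ is zero, so one of the progressions $\pm n[-2,6]$ gives $u(5n)=1$. If $u(10n)=1$ then $a(5n)=1$. Otherwise the progressions $\pm2n[-3,5]$ give $c(8n)=1$. This proves \eqref{nine}.

On averaging over $n\in F$, the terms involving $a$ cancel by \eqref{folner}, up to $O(1/L)$. What remains is the average of $3u(n)+2c(n)$, which is at most that of $3v(n)+3v(-n)$. So Lemma \ref{transfer} applies with $K_+=K_-=3$.
\end{proof}

This completes the proof of Theorem \ref{small}.

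\begin{rem}
We have not computed the point from which Theorem \ref{main}(ii) holds. The use of the divisor bound in Claim \ref{heavy} makes it very large. In the first case of Conjecture \ref{conj} left open, our results give $\frac56\le\delta_{10}\le\frac78$.
\end{rem}

\begin{thebibliography}{MRT15}
\bibitem[Bro97]{B} A. Z. Broder, \emph{On the resemblance and containment of documents}, Compression and Complexity of Sequences 1997, IEEE, 21--29.
\bibitem[FH18]{FH} N. Frantzikinakis and B. Host, \emph{The logarithmic Sarnak conjecture for ergodic weights}, Ann. of Math. 187 (2018), 869--931.
\bibitem[Hil85]{H85} A. Hildebrand, \emph{On a conjecture of Balog}, Proc. Amer. Math. Soc. 95 (1985), 517--523.
\bibitem[Hil89]{H89} A. Hildebrand, \emph{On integer sets containing strings of consecutive integers}, Mathematika 36 (1989), 60--70.
\bibitem[Hux72]{Hu} M. N. Huxley, \emph{On the difference between consecutive primes}, Invent. Math. 15 (1972), 164--170.
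\bibitem[McN23]{M} R. McNamara, \emph{A counterexample to Hildebrand's conjecture on stable sets}, arXiv:2312.08544.
\bibitem[MRT15]{MRT} K. Matom\"aki, M. Radziwi\l\l\ and T. Tao, \emph{An averaged form of Chowla's conjecture}, Algebra Number Theory 9 (2015), 2167--2196.
\bibitem[Sel43]{Se} A. Selberg, \emph{On the normal density of primes in small intervals, and the difference between consecutive primes}, Arch. Math. Naturvid. 47 (1943), 87--105.
\bibitem[Sha20]{Sh} G. Shakan, \emph{A large gap in a dilate of a set}, arXiv:2004.14828.
\bibitem[Tao16]{T} T. Tao, \emph{The logarithmically averaged Chowla and Elliott conjectures for two-point correlations}, Forum Math. Pi 4 (2016), e8.
\bibitem[TT19a]{TT} T. Tao and J. Ter\"av\"ainen, \emph{Value patterns of multiplicative functions and related sequences}, Forum Math. Sigma 7 (2019), e33.
\bibitem[TT19b]{TT2} T. Tao and J. Ter\"av\"ainen, \emph{The structure of logarithmically averaged correlations of multiplicative functions, with applications to the Chowla and Elliott conjectures}, Duke Math. J. 168 (2019), 1977--2027.
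\end{thebibliography}

\end{document}
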